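\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Conditions}{Conditions}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}[Theorem]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Exc}{\mathrm{Exc}}

\title{A short proof of the exponential bounds for inhomogeneous random graphs in a Gaussian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Safsafi gave exponential bounds on the size, weight and excess of the components of a rank-1 inhomogeneous random graph with finite third moment, from the critical window to the barely supercritical regime. We give a short, self-contained proof of all four main theorems of that paper. The graph is explored by a queue with independent arrival times, and the queue is followed only on the time scale of the giant component. No analysis of the remaining subcritical graph is needed: any other component has a fair chance of being explored before the giant, so it can be controlled from the beginning of the exploration. The proof also gives stronger bounds. If $f$ is the critical parameter, the error probability for the giant improves from $e^{-cf}$ to $e^{-cf^3}$.
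\end{abstract}

\noindent\textbf{\textit{Index terms---}} Inhomogeneous random graphs, giant component, queues, size-biased order

\section{Introduction}

\subsection{The model}
Give the vertices $1,\dots,n$ positive weights $\mathbf W=(w_1,\dots,w_n)$, with sum $\ell_n$. Let the $E_{\{i,j\}}$, $i\neq j$, be independent exponential variables with rates $w_iw_j$. For $p>0$, the rank-1 inhomogeneous random graph $G=G(\mathbf W,p)$ has an edge between $i$ and $j$ when $E_{\{i,j\}}\le p$, which happens with probability $1-e^{-pw_iw_j}$.

A set $U$ of vertices has \emph{size} $|U|$ and \emph{weight} $w(U)=\sum_{i\in U}w_i$. If $U$ is a union of components, its \emph{excess} $\Exc(U)$ is the number of its edges outside a spanning forest. We write $H$ for the component of largest size, with ties broken by the smallest vertex label. Note that $H$ is a function of $G$.

\subsection{Definition of the exploration process}
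Let $\xi_1,\dots,\xi_n$ be exponential variables with rates $pw_1,\dots,pw_n$, independent of each other and of the $E_{\{i,j\}}$. The vertices are the customers of a single server, which is idle at time $0$. Each vertex arrives once. The vertices are served in order of arrival, and serving $i$ takes time $w_i$. Let $I(t)$ be the total idle time of the server in $[0,t]$. A vertex $j$ that has not yet arrived follows two rules.
\begin{itemize}
\item While the server is idle, $j$ arrives if $I$ reaches $\xi_j$.
\item While $i$ is being served, $j$ arrives if the time spent on $i$ reaches $w_iE_{\{i,j\}}/p$.
\end{itemize}
The second rule takes effect exactly when $E_{\{i,j\}}\le p$. So the service of $i$ brings in the undiscovered neighbours of $i$, in increasing order of $E_{\{i,j\}}$. The first rule selects a new root among the undiscovered vertices, with probability proportional to its weight. The vertices are therefore served in the order of the breadth-first walk of \cite{S20}.

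Ties have probability zero and are ignored. Each busy period serves one component $\cC$ and lasts $w(\cC)$. Throughout that period $I$ equals $\xi(\cC):=\min_{j\in\cC}\xi_j$, so the period starts at time
\begin{equation}\label{start}
\sigma(\cC)=\xi(\cC)+\sum_{\cC':\ \xi(\cC')<\xi(\cC)}w(\cC').
\end{equation}
Since the $\xi_j$ are independent of $G$,
\begin{equation}\label{clocks}
\text{given $G$, the $\xi(\cC)$ are independent exponential variables with rates $pw(\cC)$.}
\end{equation}

Let $T_j$ be the arrival time of $j$. The vector $T=(T_1,\dots,T_n)$ determines the whole history of the queue, and hence the vertex sets of the components. Put
\[
X(t)=\sum_{j=1}^n w_j\one(T_j\le t),\qquad N(t)=\sum_{j=1}^n\one(T_j\le t).
\]
The work in the system at time $t$ is $Q(t)=X(t)-t+I(t)\ge0$. This has two consequences:
\begin{align}
&\text{if $X(t)>t$, then the server is busy at time $t$;}\label{busy}\\
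&\text{if $t-X(t)>\xi(\cC)$, then $I(t)>\xi(\cC)$, so $\cC$ is finished by time $t$.}\label{done}
\end{align}
Call a pair of vertices \emph{unread} if one of them is already waiting when the service of the other begins. The next lemma is essentially known (see Section~\ref{previous}).

\begin{Lemma}\label{queue}
The $T_j$ are independent exponential variables with rates $pw_j$. Given $T$, the unread pairs $\{i,j\}$ are edges independently, with probabilities $1-e^{-pw_iw_j}$. The excess of a component is the number of its unread pairs that are edges.
\end{Lemma}

\begin{proof}
Call an arrival or the end of a service an epoch; there are $2n$ of them. The history up to an epoch reveals the variables $\xi_j$ and $E_{\{i,j\}}$ that have caused arrivals, and gives only a lower bound, possibly $0$, on each of the others. By lack of memory and induction on the epochs, the amounts by which the others exceed their bounds are conditionally independent exponential variables with the original rates.

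Both $\xi_j$ and $w_iE_{\{i,j\}}/p$ have rate $pw_j$. Thus, whatever the history, the vertices $j$ that have not yet arrived do so independently at rates $pw_j$. This is the first claim. The rules never consult the variable of an unread pair, which gives the second. Any other pair is an edge only if it caused an arrival, and these edges form a spanning forest of $G$. This gives the third.
\end{proof}

\subsection{Conditions and main theorems}
The weights depend on $n$, and the following conditions are in force throughout.

\begin{Conditions}\label{cond}
For some positive random variable $W$:
\begin{enumerate}[(i)]
\item the weight of a uniform vertex converges in distribution to $W$;
\item $\EE[W^3]<\infty$ and $\EE[W^2]=\EE[W]$;
\item $\ell_n=\EE[W]n+o(n^{2/3})$ and $\sum_iw_i^2=\EE[W^2]n+o(n^{2/3})$;
\item $\sum_iw_i^3=\EE[W^3]n+o(n)$.
\end{enumerate}
\end{Conditions}

These are implied by Conditions~1 of \cite{S20}. Let $f=f_n$ satisfy $1\le f=o(n^{1/3})$, and set
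\[
C=\frac{\EE[W^3]}{\EE[W]},\qquad p=\frac{\ell_n^{1/3}+f}{\ell_n^{4/3}},\qquad \tau=\frac{2f\ell_n^{2/3}}{C}.
\]
The following theorems hold for all large $n$, with a constant $A$ that depends only on the law of $W$.

\begin{Theorem}[\textbf{Size and weight of the giant}]\label{main1}
For each fixed $0<\eta\le1$,
\[
\PP\Big(\big||H|-\tau\big|>\eta\tau\ \text{ or }\ |w(H)-\tau|>\eta\tau\Big)\le A\exp\left(\frac{-\eta^2f^3}{A}\right).
\]
\end{Theorem}

\begin{Theorem}[\textbf{Excess of the giant}]\label{main2}
We have
\[
\PP\big(\Exc(H)\ge Af^3\big)\le A\exp\left(\frac{-f^3}{A}\right).
\]
\end{Theorem}

\begin{Theorem}[\textbf{Sizes and weights of the other components}]\label{main3}
For $1\le x\le f^3$, the probability that some component other than $H$ has size or weight at least $x\ell_n^{2/3}/f^2$ is at most
\[
Af^3\exp\left(\frac{-x}{A}\right).
\]
\end{Theorem}

\begin{Theorem}[\textbf{Excess of the other components}]\label{main4}
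Let $\Exc_0$ be the total excess of the components explored before $H$, and let $\Exc_1$ be the largest excess of a component other than $H$. For every integer $k\ge2$,
\[
\PP(\Exc_0\ge k)\le A\left(\frac2f\right)^{k}+Ae^{-f/A},\qquad
\PP(\Exc_1\ge k)\le A\left(\frac2f\right)^{k-2}+Ae^{-f/A}.
\]
\end{Theorem}

These statements contain Theorems 1 to 4 of \cite{S20}, where $f$ is assumed to be large. In the notation $\epsilon,\epsilon'\in(0,1]$ of that paper, the deductions are as follows.
\begin{itemize}
\item In Theorem~\ref{main1} take $\eta=\epsilon'/2$. For $f\ge2/\epsilon'$ the error is at most $Ae^{-f/A}$, the bound of \cite{S20}. The error in Theorem~\ref{main2} is also at most $Ae^{-f/A}$.
\item In Theorem~\ref{main3} take $x=f$. All components other than $H$ then have size and weight below $\ell_n^{2/3}/f$, the smallest threshold in \cite[Theorem 3]{S20}. The error is at most $A'e^{-f/A'}$, while the error allowed there includes a term $Ae^{-\sqrt f/A}$.
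\item In Theorem~\ref{main4} take $k=\lceil3f^\epsilon\rceil$. For $f\ge4$ both probabilities are at most $A\exp(-f^\epsilon\ln\sqrt f)+Ae^{-f/A}$, which implies both bounds of \cite[Theorem 4]{S20}.
\end{itemize}

\textbf{Notation}: The constants $A,A'\ge1$ depend only on the law of $W$ and may change from line to line. We always take $n$ large. How large may depend on the weights, on $(f_n)$ and on $\eta$, but not on any other parameter. We write $\delta=f\ell_n^{-1/3}$, so that $\delta\to0$ and
\begin{equation}\label{scales}
p\ell_n=1+\delta,\qquad p\tau=\frac{2\delta(1+\delta)}{C},\qquad \delta^3\ell_n=f^3,\qquad \delta^2\tau=\frac{2f^3}{C}.
\end{equation}
Finally, $\pi_i(t)=\PP(T_i\le t)=1-e^{-pw_it}$, which is at most $pw_it$.

\subsection{Motivation and previous work}\label{previous}
For constant $f$, the scaling limit of the components was found by Aldous \cite{A97} and by Bhamidi, van der Hofstad and van Leeuwaarden \cite{BHL10}. The study of minimum spanning trees requires bounds that are uniform in $f$ \cite{ABR09,S20b}, and Safsafi \cite{S20} supplied them for the present model. That proof works in discrete time. It uses versions of $X$ and $N$, together with chaining, to obtain concentration for size-biased sampling without replacement. It then compares the walk with several auxiliary walks, and follows the exploration to its end by an induction over many scales. We know of no other proof of these theorems.

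For equal weights, Nachmias and Peres \cite{NP07} gave a martingale analysis of the barely supercritical graph, in which the part left after the giant is handled by a separate subcritical estimate. Bollob\'as and Riordan \cite[Theorem 4]{BR14} proved tail bounds, again for equal weights, with the same exponents as our Theorems~\ref{main1} and~\ref{main3}. They also allow $\eta\to0$.

The encoding that we use is not new. The process $X(t)-t$ is Limic's breadth-first walk \cite{L19}, which builds on \cite{A97,AL98} and is related to Sellke's construction for epidemics \cite{Se83}. Queues appear in this context in \cite{BHL17,BDW18}, and excess edges are encoded in \cite{CL23}. The description \eqref{clocks} of the size-biased order goes back to \cite{A97}; for the levels of the excursions of the walk, see Martin and R\'ath \cite{MR17}. Closest to our approach are two papers that use Limic's walk to prove central limit theorems for the giant. Corujo, Lemaire and Limic \cite{CLL24} treat equal weights, including the barely supercritical regime, and Clancy \cite{C25} treats strictly supercritical rank-1 graphs. The symmetrization in Lemma~\ref{maximal} and the reverse martingale in Lemma~\ref{early} are classical devices for empirical processes \cite{MZ84,SW86}.

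What we add is the use of \eqref{clocks} to dispense with the late part of the exploration. By \eqref{clocks}, a heavy component is found after very little idle time, and this identifies the first long busy period with $H$. Also by \eqref{clocks}, any other component $\cC$ precedes $H$ with probability $w(\cC)/(w(\cC)+w(H))$. Bounds at the beginning of the exploration therefore extend to all components, at a cost polynomial in $f$.

Sections 2 and 3 collect estimates on sums of independent variables. Theorem~\ref{main1} is proved in Section~\ref{giant} from Lemmas~\ref{queue} to~\ref{parabola} alone. The rest of Sections 4 and 5 proves the other three theorems. We quote two maximal inequalities, valid for $z>0$.
\begin{itemize}
\item \emph{L\'evy}: if the $S_k$ are partial sums of independent symmetric variables, then $\PP(\max_{k\le m}|S_k|>z)\le2\PP(|S_m|>z)$.
\item \emph{Doob}: if $(M_k)$ is a nonnegative submartingale, then $\PP(\max_{k\le m}M_k\ge z)\le\EE[M_m]/z$.
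\end{itemize}

\section{Bounding the weights}

\subsection{The mean}

\begin{Lemma}\label{mean}
Uniformly in $0\le u\le2$,
\[
\EE[X(u\tau)]=u\tau+u(1-u)\delta\tau+o(\delta\tau),\qquad \EE[N(u\tau)]=u\tau+o(\tau).
\]
Moreover, $t\mapsto\EE[X(t)]$ has slope at most $1+2\delta$ on $[0,\infty)$.
\end{Lemma}

\begin{proof}
The slope of $\EE[X(t)]=\sum_iw_i\pi_i(t)$ is at most
\[
p\sum_iw_i^2=(1+\delta)\big(1+o(n^{-1/3})\big)=1+\delta+o(\delta).
\]
By (i), (ii) and (iv), the cube of the weight of a uniform vertex is uniformly integrable. As $p\tau\to0$, this gives $\sum_iw_i^3\min(1,2p\tau w_i)=o(n)$. Now $|1-e^{-z}-z+z^2/2|\le z^2\min(1,z)$ for $z\ge0$. Hence, uniformly in $t\le2\tau$,
\[
\EE[X(t)]=pt\sum_iw_i^2-\frac{p^2t^2}{2}\Big(\sum_iw_i^3+o(n)\Big)=\big(1+\delta+o(\delta)\big)t-\big(C+o(1)\big)\frac{t^2}{2\ell_n}.
\]
This is the first estimate, because $C\tau/(2\ell_n)=\delta$. Likewise,
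$\EE[N(t)]=p\ell_nt+O(p^2t^2\sum_iw_i^2)=t+O(\delta\tau)$.
\end{proof}

\subsection{Two concentration inequalities}
For $Y\in\{X,N\}$ let $D_Y(t)=\sup_{s\le t}|Y(s)-\EE[Y(s)]|$. In the next lemma, the cubic term absorbs the large weights, so no restriction on $\theta$ is needed.

\begin{Lemma}\label{maximal}
For $Y\in\{X,N\}$ and all $\theta,t>0$,
\[
\EE\big[e^{\theta D_Y(t)}\big]\le4\exp\big(A(\theta^2t+\theta^3\ell_n)\big).
\]
\end{Lemma}

\begin{proof}
Write $Y(s)=\sum_ic_i\one(T_i\le s)$, with $c_i=w_i$ or $c_i=1$. Let $S(s)=\sum_i\rho_ic_i\one(T_i\le s)$, where the $\rho_i$ are independent uniform signs. If $Y'$ is an independent copy of $Y$, then by symmetry $Y-Y'$ has the law of a difference of two (dependent) copies of $S$. Jensen's inequality and the Cauchy--Schwarz inequality give
\[
\EE\big[e^{\theta D_Y(t)/2}\big]\le\EE\big[e^{\theta\sup_{s\le t}|Y(s)-Y'(s)|/2}\big]\le\EE\big[e^{\theta\sup_{s\le t}|S(s)|}\big].
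\]
Given $T$, the process $S$ runs through the partial sums of independent symmetric variables. By L\'evy's inequality, the right-hand side is at most
\[
2\EE\big[e^{\theta|S(t)|}\big]\le4\EE\big[e^{\theta S(t)}\big]=4\prod_i\Big(1+\pi_i(t)\big(\cosh(\theta c_i)-1\big)\Big).
\]
If $\theta c_i\le1$, the $i$th factor is at most $\exp(\theta^2c_i^2\,pw_it)$. Otherwise it is at most $\exp(\theta c_i)\le\exp(\theta^3c_i^3)$. For both choices of $(c_i)$ we have $p\sum_ic_i^2w_i\le A$ and $\sum_ic_i^3\le A\ell_n$. Replacing $\theta$ by $2\theta$ gives the lemma.
\end{proof}

The second inequality says that light components are small.

\begin{Lemma}\label{light}
For $y>0$, the probability that some component has weight at most $y$ and size at least $3y$ is at most $ne^{1-y}$.
\end{Lemma}

\begin{proof}
Let $B_i$ count the vertices that arrive in $(T_i,T_i+y]$. If $i$ is the root of such a component, then $B_i\ge3y-1$. Given $T_i$, the variable $B_i$ is a sum of independent indicators, with mean at most $p\ell_ny$. So $\EE[e^{B_i}]\le e^{(e-1)(1+\delta)y}\le e^{2y}$. Apply Markov's inequality and sum over $i$.
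\end{proof}

\section{Bounds on the exploration process}
We first show that $X(t)-t$ stays close to a parabola.

\begin{Lemma}\label{parabola}
Fix $0<\eta\le1$. With probability at least $1-8\exp(-\eta^2f^3/A)$, for all $0\le u\le2$,
\begin{equation}\label{tube}
\big|X(u\tau)-u\tau-u(1-u)\delta\tau\big|\le\frac{\eta\delta\tau}{2}\qquad\text{and}\qquad|N(u\tau)-u\tau|\le\eta\tau.
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{mean}, \eqref{tube} holds if $D_X(2\tau)$ and $D_N(2\tau)$ are at most $\eta\delta\tau/4$. Apply Lemma~\ref{maximal} with $\theta=c\delta$, where $0<c\le1$. By Markov's inequality and \eqref{scales},
\[
\PP\big(D_Y(2\tau)>\eta\delta\tau/4\big)\le4\exp\big((A'c^2-c\eta/4)\,\delta^2\tau\big).
\]
Take $c=\eta/(8A')$ and recall that $\delta^2\tau=2f^3/C$.
\end{proof}

The small components require a finer, one-sided bound near time $0$.

\begin{Lemma}\label{early}
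For $0<y\le\tau/2$,
\[
\PP\big(X(t)\le t\text{ for some }t\in[y,\tau/2]\big)\le\exp\left(\frac{-\delta^2y}{A}\right).
\]
\end{Lemma}

\begin{proof}
Let $b_i=w_i\pi_i(\tau/2)/(\tau/2)$. By Lemma~\ref{mean}, $\sum_ib_i\ge1+\delta/3$. For $0<t\le\tau/2$, the concavity of $\pi_i$ gives $b_i\le w_i\pi_i(t)/t$, and so
\[
R(t):=\sum_ib_i\frac{\one(T_i\le t)}{\pi_i(t)}\le\frac{X(t)}{t}.
\]
For $s<t$ we have $\PP(T_i\le s\mid T_i\le t)=\pi_i(s)/\pi_i(t)$. Hence $R(t)$ is a martingale as $t$ decreases, for the filtration generated by the variables $\max(T_i,t)$. Let $\theta>0$. Apply Doob's inequality to $e^{-\theta R}$ along finite subsets of $[y,\tau/2]$, and pass to the limit by right-continuity. The probability in the lemma is then at most
\[
e^{\theta}\,\EE\big[e^{-\theta R(y)}\big]\le\exp\left(-\frac{\theta\delta}{3}+\frac{\theta^2}{2}\sum_i\frac{b_i^2}{\pi_i(y)}\right).
\]
Here we used independence, and $e^{-z}\le1-z+z^2/2$ for $z\ge0$. The last sum is at most $\sum_iw_i^2\pi_i(y)/y^2\le p\sum_iw_i^3/y\le2C/y$. Take $\theta=\delta y/(6C)$.
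\end{proof}

All our bounds on the excess come from the next lemma. Put $Q^*(t)=\sup_{s\le t}Q(s)$.

\begin{Lemma}\label{excess}
Let $\theta,t>0$ and let $k\ge1$ be an integer. Let $U$ be a union of components finished by time $t$, chosen as a function of $T$. Then
\[
\PP\big(\Exc(U)\ge k\mid T\big)\le\left(\frac{pw(U)}{\theta}\right)^ke^{\theta Q^*(t)},
\]
and
\[
\EE\big[e^{\theta Q^*(t)}\big]\le4\exp\big(A(\theta\delta t+\theta^2t+\theta^3\ell_n)\big).
\]
\end{Lemma}

\begin{proof}
When the service of $i\in U$ begins, the waiting vertices have total weight at most $Q^*(t)$. So the edge probabilities of the unread pairs in $U$ sum to at most $pw(U)Q^*(t)$. By Lemma~\ref{queue} and a union bound over sets of $k$ pairs, the conditional probability is at most $(pw(U)Q^*(t))^k/k!$. The first claim follows from $z^k/k!\le e^z$ with $z=\theta Q^*(t)$.

If $s\le t$ lies in a busy period that starts at time $r$, the slope bound in Lemma~\ref{mean} gives
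\[
Q(s)=X(s)-X(r-)-(s-r)\le2D_X(t)+2\delta t.
\]
At all other times $Q$ vanishes. The second claim now follows from Lemma~\ref{maximal}.
\end{proof}

\section{The structure of the giant component}

\subsection{The size and weight of the giant component}\label{giant}
Theorem~\ref{main1} follows from the next statement, applied with $\eta/16$ in place of $\eta$.

\begin{Theorem}\label{locate}
Fix $0<\eta\le1/16$. With probability at least $1-A\exp(-\eta^2f^3/A)$, the busy period of $H$ starts by time $\eta\tau$ and ends in $[(1-\eta)\tau,(1+\eta)\tau]$, and both $|H|$ and $w(H)$ are within $4\eta\tau$ of $\tau$.
\end{Theorem}

\begin{proof}
Let $h=\eta\delta\tau/2$, and consider three events:
\begin{enumerate}[(a)]
\item the inequalities \eqref{tube} hold for all $0\le u\le2$;
\item every component of size at least $3\tau/4$ has weight greater than $\tau/4$;
\item $w(H)\le\tau/4$ or $\xi(H)<h$.
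\end{enumerate}
Lemma~\ref{parabola} bounds the probability that (a) fails. By Lemma~\ref{light}, (b) fails with probability at most $ne^{1-\tau/4}$, which is at most $e^{-f^3}$ because $\ln n+f^3=o(\tau)$. By \eqref{clocks} and \eqref{scales}, (c) fails with probability at most $e^{-p\tau h/4}\le e^{-\eta f^3/(2C^2)}$. We may therefore assume that all three events hold.

Let $J=[\eta\tau,(1-\eta)\tau]$. Since $\eta(1-\eta)>\eta/2$, (a) gives $X(t)>t$ on $J$. By \eqref{busy}, $J$ lies in a single busy period. By (a) again, at least $(1-4\eta)\tau\ge3\tau/4$ vertices arrive during $J$. They belong to one component, so $|H|\ge3\tau/4$. Now (b) gives $w(H)>\tau/4$, and then (c) gives $\xi(H)<h$.

At time $t=(1+\eta)\tau$, (a) gives $t-X(t)\ge h$. By \eqref{done}, the busy period of $H$ lies in $[0,(1+\eta)\tau]$. Its length exceeds $\tau/4>2\eta\tau$, so it meets $J$, and therefore contains $J$. In particular, $(1-2\eta)\tau\le w(H)\le(1+\eta)\tau$. Finally, $|H|$ is the number of arrivals in this period, so (a) shows that it differs from $w(H)$ by at most $2\eta\tau$.
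\end{proof}

\begin{Corollary}\label{quick}
If $0<\delta^2y\le f^3$, then
\[
\PP\big(\sigma(H)>y\ \text{ or }\ w(H)>2\tau\big)\le A\exp\left(\frac{-\delta^2y}{A}\right).
\]
\end{Corollary}

\begin{proof}
By Theorem~\ref{locate} with $\eta=1/16$, we have $w(H)\le2\tau$ and $\sigma(H)\le\tau/2$ except with probability $Ae^{-f^3/A}$. The server is idle just before $\sigma(H)$. So if $y<\sigma(H)\le\tau/2$, then \eqref{busy} gives $X(t)\le t$ for some $t\in[y,\tau/2]$. Apply Lemma~\ref{early}.
\end{proof}

\subsection{The excess of the giant component}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $U=H$ if $H$ is finished by time $2\tau$, and $U=\emptyset$ otherwise. Then $w(U)\le2\tau$, and $\PP(U\ne H)\le Ae^{-f^3/A}$ by Theorem~\ref{locate}. Apply Lemma~\ref{excess} with $t=2\tau$ and $\theta=2ep\tau\le A\delta$. By \eqref{scales},
\[
\PP(\Exc(U)\ge k)\le4\exp(-k+A'f^3).
\]
Take $k=\lceil(A'+1)f^3\rceil$.
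\end{proof}

\subsection{The excess of the components explored before the giant}\label{before}

\begin{proof}[Proof of the first bound in Theorem~\ref{main4}]
Let $y=\ell_n^{2/3}/f$ and $\theta=\ell_n^{-1/3}$, and put $M=e^{\theta Q^*(2y)}$. Then $py/\theta\le2/f$, and each of $\theta\delta y$, $\theta^2y$ and $\theta^3\ell_n$ is at most $1$. For $U$ as in Lemma~\ref{excess} with $t=2y$, we obtain
\begin{equation}\label{smallexc}
\PP\big(\Exc(U)\ge k\mid T\big)\le\left(\frac2f\right)^k\left(\frac{w(U)}{y}\right)^kM,\qquad\EE[M]\le A.
\end{equation}
Take for $U$ the union of all components finished by time $y$, so that $w(U)\le y$. Then $\Exc_0\le\Exc(U)$ unless $\sigma(H)>y$. Since $\delta^2y=f$, Corollary~\ref{quick} bounds the probability of this exception by $Ae^{-f/A}$.
\end{proof}

\section{The structure of the small components}

\subsection{Preliminaries}
The following lemma lets us move a component to the beginning of the exploration.

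\begin{Lemma}\label{race}
Condition on $G$. Let $\cC\neq H$ be a component, and let $q=w(\cC)/(w(\cC)+w(H))$. Then, for every $y>0$,
\[
\PP\big(\sigma(H)\ge w(\cC)\mid G\big)\ge q\qquad\text{and}\qquad
\PP\big(\sigma(\cC)\le y\mid G\big)\ge q\,\PP\big(\sigma(H)\le y\mid G\big).
\]
\end{Lemma}

\begin{proof}
By \eqref{clocks}, the event $F=\{\xi(\cC)<\xi(H)\}$ has probability $q$. On $F$ we have $\sigma(H)\ge w(\cC)$, which proves the first inequality.

The minimum of two independent exponential variables is independent of which one attains it. By \eqref{start}, the time $\sigma_*=\min(\sigma(\cC),\sigma(H))$ is a function of $\min(\xi(\cC),\xi(H))$ and of the $\xi(\cC')$ for the remaining components $\cC'$. So $\sigma_*$ is independent of $F$. Since $\sigma_*\le\sigma(H)$ always, and $\sigma_*=\sigma(\cC)$ on $F$, the second inequality follows.
\end{proof}

\subsection{The sizes and weights of the small components}

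\begin{proof}[Proof of Theorem~\ref{main3}]
Let $y=x/(3\delta^2)$, so that the threshold in the theorem is $3y$. Suppose that $w(H)\le2\tau$ and that some component $\cC\ne H$ has weight greater than $y$. This event depends only on $G$, and on it Lemma~\ref{race} gives $\PP(\sigma(H)>y\mid G)\ge y/(y+2\tau)$. Therefore
\[
\PP\big(w(\cC)>y\text{ for some }\cC\ne H\big)\le\PP\big(w(H)>2\tau\big)+\left(1+\frac{2\tau}{y}\right)\PP\big(\sigma(H)>y\big).
\]
Since $\tau/y\le6f^3/C$, Corollary~\ref{quick} bounds the right-hand side by $Af^3e^{-x/A}$.

By Lemma~\ref{light}, all components of weight at most $y$ have size below $3y$, except with probability $ne^{1-y}$. As $n\le Af^3\delta^{-3}$ and $y\ge(x+\delta^{-2})/6$,
\[
ne^{1-y}\le Af^3e^{-x/6}\cdot\delta^{-3}e^{-\delta^{-2}/6}\le A'f^3e^{-x/6}.\qedhere
\]
\end{proof}

\subsection{The excess of the small components}

\begin{proof}[Proof of the second bound in Theorem~\ref{main4}]
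Let $y=\ell_n^{2/3}/f$ and $M$ be as in Section~\ref{before}. Let $\mathcal B$ be the set of components $\cC\ne H$ with $w(\cC)\le y$ and $\Exc(\cC)\ge k$; it is a function of $G$. By Theorem~\ref{main3} with $x=f$ and Corollary~\ref{quick},
\[
\PP(\Exc_1\ge k)\le Ae^{-f/A}+\PP\big(\mathcal B\ne\emptyset,\ w(H)\le2\tau,\ \sigma(H)\le y\big).
\]
Condition on $G$ and use the second inequality of Lemma~\ref{race}. This bounds the last probability by
\begin{equation}\label{moved}
(y+2\tau)\,\EE\left[\sum_{\cC\in\mathcal B}\frac{\one(\sigma(\cC)\le y)}{w(\cC)}\right].
\end{equation}
Now condition on $T$ instead. The components with $\sigma(\cC)\le y$ and $w(\cC)\le y$ are finished by time $2y$, so their weights sum to at most $2y$. For each of them, \eqref{smallexc} and $k\ge2$ give
\[
\frac{\PP(\Exc(\cC)\ge k\mid T)}{w(\cC)}\le\left(\frac2f\right)^k\frac{w(\cC)}{y^2}\,M.
\]
Hence \eqref{moved} is at most $2(1+2\tau/y)(2/f)^k\,\EE[M]$. Since $\tau/y=2f^2/C$, this is at most $A(2/f)^{k-2}$.
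\end{proof}

\end{document}
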